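\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,microtype}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\G{\mathcal G}
\def\one{\mathbf 1}
\DeclareMathOperator{\hdim}{dim_{\mathrm H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Recurrence sets of toral automorphisms]{A short proof of the
  dimension formula for recurrence sets of toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Let $T$ be a hyperbolic automorphism of $\T^2$ and let
  $\alpha>0$. Hu and Persson found the Hausdorff dimension of the
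  set of points $x$ such that $d(T^nx,x)<e^{-\alpha n}$ infinitely
  often, and showed that this set has a large intersection
  property. We give a short self-contained proof of both
  statements. It rests on one elementary count of lattice points
  and treats all $\alpha$ at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of a separable metric space $(X,d)$ which preserves
a Borel probability measure $\mu$. By Poincar\'e's theorem, almost
every orbit comes back arbitrarily close to its starting
point. Boshernitzan \cite{Bo} and Barreira and Saussol \cite{BS}
estimated the speed of these returns in terms of the dimension of
$X$ and of $\mu$, respectively. Much faster returns are exceptional,
and for given radii $r_n$ one asks for the Hausdorff dimension of
\[
  E=\{\, x\in X : d(T^nx,x)<r_n \text{ for infinitely many } n \,\}.
\]
It was found by Tan and Wang \cite{TW} for $\beta$-transformations,
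by Seuret and Wang \cite{SW} for conformal iterated function
systems, and by He and Liao \cite{HeLiao} and Hu and Li \cite{HuLi}
for classes of expanding matrix transformations of tori. Further
results are surveyed in \cite{HHL}.

Lower bounds for such sets often hold in a stronger form, due to
Falconer \cite{Fa}. His class $\G^s(\R^2)$ of sets with large
intersections consists of the $G_\delta$ sets $F\subset\R^2$ such
that
\[
  \hdim \bigcap_{k=1}^\infty f_k(F)\ge s
\]
for every sequence $(f_k)$ of similarities. A subset of
$\T^2=\R^2/\Z^2$ belongs to $\G^s(\T^2)$ if its lift to the plane
belongs to $\G^s(\R^2)$.

We shall use the following criterion. It is a variant of a result of
Persson and Reeve \cite{PR}, close to the form given in
\cite[Lemma~3.2]{HPWZ}, and we include a direct proof. We call a
function on $\R^2$ \emph{Riemann integrable} if it is bounded,
compactly supported and continuous almost everywhere.

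\begin{lemma}\label{criterion}
  Let $0<s\le2$, and let $U_n\subset\R^2$ be open sets. Let
  $g_n\ge0$ be locally bounded and almost everywhere continuous
  functions with $\supp g_n\subset U_n$. Assume that
  \begin{itemize}
  \item[(a)] $\int hg_n\to\int h$ for every Riemann integrable $h$;
  \item[(b)] there is a constant $C$ such that
    $\int_V g_n\le C(\diam V)^s$ for all $n$ and all Borel sets $V$
    with $\diam V\le1$.
  \end{itemize}
  Then $\limsup_n U_n\in\G^s(\R^2)$.
\end{lemma}

Our purpose is to give a simple proof of the next theorem.

\begin{theorem}[Hu and Persson \cite{HP1}]\label{main}
  Suppose that $A$ is a $2\times2$ integer matrix with
  $\det A=\pm1$ which has an eigenvalue $\lambda$ with
  $|\lambda|>1$. Let $T$ be the induced automorphism of $\T^2$, and
  let $r_n=e^{-\alpha n}$ with $\alpha>0$. Put
  \[
    s_0=\min\Bigl\{\frac{2\log|\lambda|}{\alpha+\log|\lambda|},
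    \frac{\log|\lambda|}{\alpha}\Bigr\}.
  \]
  Then $\hdim E=s_0$ and $E\in\G^{s_0}(\T^2)$.
\end{theorem}

The proof in \cite{HP1} describes the periodic points of odd period
explicitly, separates the ellipses around them by Liouville's
theorem, and estimates Riesz energies in two different ways,
according to the size of $\alpha$. The work closest to ours is Hu
and Persson's second proof \cite{HP2}, which also covers
endomorphisms. Following \cite{HPWZ}, it replaces energies by bounds
for the measures of balls. It uses Liouville's theorem and the
equidistribution of irrational rotations, and it distinguishes three
cases for $\alpha$, with up to four ranges of radii in a case.

We keep the two coverings from \cite{HP1} for the upper bound, and
essentially the measures from \cite{HP2} for the lower bound. The
simplification is in the analysis of these measures. A parallelogram
with sides along the eigendirections can be made nearly square by a
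power of $A$, and this changes neither its area nor the number of
integer points in it. We can therefore count the periodic points in
every such parallelogram, however thin. Both hypotheses of
Lemma~\ref{criterion} follow from this count in a few lines. No
Diophantine approximation, equidistribution theorem or potential
theory is needed.

Section~\ref{sec:periodic} contains the count of periodic points,
and Section~\ref{sec:upper} the upper bound. In
Section~\ref{sec:lower} we verify the hypotheses of
Lemma~\ref{criterion}, prove that lemma, and conclude. Two closing
remarks extend the argument to general radii and to the setting of
\cite{HP2}.

\begin{notation}
  Lebesgue measure on $\R^2$ is denoted by $\L$. We write
  $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $A$ and, when
  it occurs, on the exponent $s$. We write $X\asymp Y$ if
  $X\lesssim Y\lesssim X$.
\end{notation}

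\section{Periodic points}\label{sec:periodic}

The second eigenvalue $\lambda'$ of $A$ has modulus
$|\lambda|^{-1}<1$, so both eigenvalues are real. Fix eigenvectors
$v$ and $v'$ for $\lambda$ and $\lambda'$ which span a parallelogram
of area one. For $a,b>0$, a \emph{box with sides $(a,b)$} is a
translate of
\[
  \{\, uv+u'v' : |u|\le a/2,\ |u'|\le b/2 \,\}.
\]
Its area is $ab$.

The following estimate is classical, and much better error terms are
known; see for instance \cite{Sk}. Its proof combines Gauss's
argument for the circle problem with the standard device of
rescaling by a unit.

\begin{lemma}\label{count}
  For every box $R$,
  \[
    \bigl|\#(\Z^2\cap R)-\L(R)\bigr|\lesssim 1+\sqrt{\L(R)}.
  \]
\end{lemma}

\begin{proof}
  Let $R$ have sides $(a,b)$. For $k\in\Z$, the map $A^k$ preserves
  area and $\Z^2$, and it takes $R$ to a box with sides
  $(|\lambda|^ka,|\lambda|^{-k}b)$. Choosing $k$ so that
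  $\sqrt{ab}\le|\lambda|^ka<|\lambda|\sqrt{ab}$, we may assume that
  the perimeter of $R$ is $\lesssim\sqrt{\L(R)}$.

  The union of the squares $m+[0,1)^2$, $m\in\Z^2\cap R$, has area
  $\#(\Z^2\cap R)$. It differs from $R$ only within distance
  $\sqrt2$ of $\partial R$, and this neighbourhood of $\partial R$
  has area $\lesssim1+\sqrt{\L(R)}$.
\end{proof}

For $n\ge1$, put
\[
  P_n=(A^n-I)^{-1}\Z^2,\qquad H_n=|\det(A^n-I)|.
\]
The lattice $P_n$ is the lift of the set of fixed points of $T^n$,
and it contains $\Z^2$ with index $H_n$. The map $A^n-I$ takes boxes
to boxes and multiplies their sides by
\begin{equation}\label{factors}
  |\lambda^n-1|\asymp|\lambda|^n \quad\text{and}\quad
  |(\lambda')^n-1|\asymp1.
\end{equation}
In particular, $H_n\asymp|\lambda|^n$. Applying Lemma~\ref{count} to
$(A^n-I)R$, we get for every box $R$ that
\begin{equation}\label{equi}
  \Bigl|\frac{\#(P_n\cap R)}{H_n}-\L(R)\Bigr|
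  \lesssim \frac1{H_n}+\sqrt{\frac{\L(R)}{H_n}},
\end{equation}
and hence also
\begin{equation}\label{sparse}
  \frac{\#(P_n\cap R)}{H_n}\lesssim \L(R)+\frac1{H_n}.
\end{equation}

The lift of $\{\, x\in\T^2 : d(T^nx,x)<r_n \,\}$ is the open set
\[
  \E_n=P_n+(A^n-I)^{-1}B(0,r_n),
\]
so the lift of $E$ is $\limsup_n\E_n$. Let $R_n$ be the box centred
at the origin with sides
\[
  (a_n,b_n)=(cr_n|\lambda|^{-n},\,cr_n).
\]
By \eqref{factors}, both sides of $(A^n-I)R_n$ are
$\asymp cr_n$. We can therefore fix $c>0$ and $c'>1$, depending only
on $A$, so that for all $n$
\begin{equation}\label{sandwich}
  P_n+R_n\subset\E_n\subset P_n+c'R_n.
\end{equation}

\section{The upper bound on $\hdim E$}\label{sec:upper}

Both the upper and the lower bound are governed by the quantity
\[
  w_n(s)=\min\bigl\{\,|\lambda|^nr_n^s,\
  |\lambda|^{2n}(r_n|\lambda|^{-n})^s\,\bigr\}.
\]
Since $r_n=e^{-\alpha n}$, we have $w_n(s)=w_1(s)^n$. The function
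$w_1$ is strictly decreasing, and $w_1(s_0)=1$.

\begin{lemma}\label{upper}
  We have $\hdim E\le s_0$.
\end{lemma}

\begin{proof}
  Let $s>s_0$. By \eqref{sandwich}, the image of $\E_n$ in $\T^2$ is
  covered by $H_n\asymp|\lambda|^n$ translates of $c'R_n$. Each of
  them has diameter $\lesssim r_n$, and each can be cut into
  $\lceil|\lambda|^n\rceil$ pieces of diameter
  $\lesssim r_n|\lambda|^{-n}$. For the better of these two
  coverings, the sum of the $s$-th powers of the diameters is
  $\lesssim w_n(s)$. As $\sum_nw_n(s)<\infty$, it follows that
  $\mathcal H^s(E)=0$.
\end{proof}

\section{The lower bound on $\hdim E$}\label{sec:lower}

\subsection{Densities on $\E_n$}

Define
\[
  g_n=\frac1{H_n\L(R_n)}\sum_{p\in P_n}\one_{p+R_n}.
\]
The sum is locally finite, and it does not matter whether the boxes
overlap. The function $g_n$ is locally bounded and continuous almost
everywhere. Its support is $P_n+R_n$, which is contained in $\E_n$.

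\begin{lemma}\label{weak}
  If $h$ is Riemann integrable, then $\int hg_n\to\int h$.
\end{lemma}

\begin{proof}
  For a box $R$,
  \[
    \int_Rg_n=\frac1{\L(R_n)}\int_{R_n}
    \frac{\#(P_n\cap(R-y))}{H_n}\,\mathrm dy.
  \]
  By \eqref{equi}, the integrand tends to $\L(R)$ uniformly in
  $y$. This proves the lemma for linear combinations of indicator
  functions of boxes. A Riemann integrable $h$ lies almost
  everywhere between two such combinations whose integrals are
  arbitrarily close. Since $g_n\ge0$, the general case follows.
\end{proof}

\begin{lemma}\label{frostman}
  Let $0<s\le2$, and let $Q$ be a box with sides
  $(\rho,\rho)$. Then for all $n$,
  \[
    \int_Qg_n\lesssim\rho^2+\frac{\rho^s}{w_n(s)}.
  \]
\end{lemma}

\begin{proof}
  If $p+R_n$ meets $Q$, then $p$ lies in $Q-R_n$, which is a box
  with sides $(\rho+a_n,\rho+b_n)$. The proportion of $p+R_n$ that
  lies in $Q$ is at most
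  \[
    \theta=\min\{1,\rho/a_n\}\,\min\{1,\rho/b_n\}.
  \]
  By \eqref{sparse} and the inequality
  $(\rho+a)\min\{1,\rho/a\}\le2\rho$,
  \[
    \int_Qg_n\lesssim
    \theta\Bigl((\rho+a_n)(\rho+b_n)+\frac1{H_n}\Bigr)
    \le4\rho^2+\frac{\theta}{H_n}.
  \]
  Now $\min\{1,x\}\le x^\gamma$ for $0\le\gamma\le1$. Hence
  $\theta\le(\rho/b_n)^s$ if $s\le1$, and
  \[
    \theta\le(\rho/a_n)^{s-1}(\rho/b_n)=|\lambda|^{-n}(\rho/a_n)^s
  \]
  if $s\ge1$. Since $H_n\asymp|\lambda|^n$, either bound gives
  $\theta/H_n\lesssim\rho^s/w_n(s)$.
\end{proof}

\subsection{The large intersection property}

To prove the criterion we multiply together a sparse subsequence of
the densities. This device is familiar from Kaufman's construction
of measures on sets of well approximable numbers \cite{Ka}.

\begin{proof}[Proof of Lemma~\ref{criterion}]
  The set $F=\limsup_nU_n$ is a $G_\delta$ set. Let $0<t<s$, and let
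  $(f_k)$ be a sequence of similarities. We must show that
  $\hdim\bigcap_kf_k(F)\ge t$, and we may assume that each term of
  the sequence occurs infinitely often.

  Below, $D$ denotes a closed dyadic subsquare of $[0,1]^2$, and
  $\ell(D)$ is its side length. Call a Riemann integrable function
  $h\ge0$ \emph{admissible} if it vanishes outside $[0,1]^2$ and
  \begin{equation}\label{admissible}
    \int h>\frac12,\qquad \int_Dh<2\ell(D)^t\quad\text{for all }D.
  \end{equation}
  The function $h_0=\one_{[0,1]^2}$ is admissible.

  We claim that if $h$ is admissible and $f$ is a similarity, then
  $h\cdot(g_n\circ f^{-1})$ is admissible for all large $n$. By (b)
  and a change of variables, its integral over a small $D$ is at
  most $C'\ell(D)^s$, where $C'$ does not depend on $n$ or
  $D$. Since $t<s$, there is a $\delta>0$ such that this integral is
  less than $2\ell(D)^t$ for all $n$ whenever $\ell(D)<\delta$. Only
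  finitely many of the inequalities \eqref{admissible} remain. They
  are strict, so they hold for large $n$, because (a) and the same
  change of variables give
  $\int_Dh\cdot(g_n\circ f^{-1})\to\int_Dh$ for each $D$. This
  proves the claim.

  We can thus choose $n_1<n_2<\dotsb$ so that all the functions
  \[
    h_k=h_{k-1}\cdot(g_{n_k}\circ f_k^{-1}),\qquad k\ge1,
  \]
  are admissible. Their supports form a decreasing sequence of
  compact sets, and the intersection $K$ of these sets lies in
  $f_k(U_{n_k})$ for every $k$. Each similarity occurs infinitely
  often, so $K\subset\bigcap_kf_k(F)$.

  Cover $K$ by countably many open discs $B_j$ of diameters
  $d_j\le1$. By compactness, they cover $\supp h_k$ for some
  $k$. Each $B_j\cap[0,1]^2$ is covered by at most four dyadic
  squares of side less than $2d_j$, so \eqref{admissible} yields
  \[
    \frac12<\int h_k\le\sum_j\int_{B_j}h_k\le8\sum_j(2d_j)^t.
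  \]
  Hence $\mathcal H^t(K)>0$, and $\hdim\bigcap_kf_k(F)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  We apply Lemma~\ref{criterion} with $U_n=\E_n$ and $s=s_0$; note
  that $0<s_0<2$. Condition (a) is Lemma~\ref{weak}. Condition (b)
  follows from Lemma~\ref{frostman}, since $w_n(s_0)=1$ and every
  set $V$ lies in a box with equal sides $\rho\lesssim\diam V$. So
  the lift of $E$ belongs to $\G^{s_0}(\R^2)$. This means that
  $E\in\G^{s_0}(\T^2)$, and it implies that $\hdim E\ge s_0$. The
  reverse inequality is Lemma~\ref{upper}.
\end{proof}

\begin{remark}
  Let $(r_n)$ be any positive sequence, monotone or not, for which
  $\alpha=\liminf_n(-\log r_n)/n$ is positive and finite. For
  $s>s_0$ we still have $\sum_nw_n(s)<\infty$. For $0<s<s_0$ we have
  $w_n(s)\ge1$ along a subsequence, and Lemma~\ref{criterion}
  applies to this subsequence. By definition,
  $\G^{s_0}=\bigcap_{s<s_0}\G^s$, so Theorem~\ref{main} holds for
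  these radii too. For monotone radii this was noted in \cite{HP1}.
\end{remark}

\begin{remark}
  The argument also proves \cite[Theorem~1.1]{HP2}, in which $A$ is
  any $2\times2$ integer matrix with eigenvalues
  $0<|\lambda'|<1<|\lambda|$. The hypothesis $\det A=\pm1$ was
  needed only for Lemma~\ref{count}. In the general case the
  algebraic integer $\lambda'$ is irrational, so
  $\Delta=(\tr A)^2-4\det A$ is positive and not a square. Take
  positive integers $x,y$ solving Pell's equation
  $x^2-\Delta y^2=1$. The integer matrix
  \[
    U=xI+y\bigl(2A-(\tr A)I\bigr)
  \]
  has eigenvectors $v,v'$, eigenvalues $x\pm y\sqrt\Delta$ and
  determinant one. The proof of Lemma~\ref{count} works with powers
  of $U$ in place of powers of $A$, and nothing else changes.
\end{remark}

\end{document}
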